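# A short proof of the Snashall–Taillefer classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Snashall and Taillefer classified the symmetric special biserial algebras with at most one non-uniserial indecomposable projective module, up to derived equivalence and up to stable equivalence of Morita type. We give a short proof, valid in every characteristic, using one two-term tilting complex and two invariants. The main new step is an explicit four-term exact sequence. Together with a parity count, it shows that stable equivalences preserve Green walks of length at least three. No classification of modules and no Auslander–Reiten theory is needed.

## 1. Introduction

The field $K$ is algebraically closed. Algebras and modules are finite-dimensional, modules are right modules unless stated otherwise, and equivalences are $K$-linear. Paths are read from left to right.

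For $p,q\ge1$, let $Q_{p,q}$ consist of two oriented cycles $\gamma=\alpha_1\cdots\alpha_p$ and $\delta=\beta_1\cdots\beta_q$ which share only their initial vertex $1$. The arrow $\alpha_i$ starts at vertex $i$. For $r,s,t\ge1$, define two quotients of $KQ_{p,q}$:

- $\Gamma(p,q;r)$ has relations $\alpha_p\alpha_1=\beta_q\beta_1=0$ and $(\gamma\delta)^r=(\delta\gamma)^r$, and all paths of length $(p+q)r+1$ are zero.
- $\Lambda(p,q;s,t)$ has relations $\alpha_p\beta_1=\beta_q\alpha_1=0$ and $\gamma^s=\delta^t$, and all $\alpha$-paths of length $ps+1$ and $\beta$-paths of length $qt+1$ are zero.

These are the algebras of [ST], where some redundant relations are omitted. We also allow $ps=1$ or $qt=1$. This includes the symmetric Nakayama algebras $N_m^n\cong\Lambda(1,n;1,m)$, given by an oriented $n$-cycle modulo the paths of length $nm+1$. Exchanging the cycles gives $\Gamma(p,q;r)\cong\Gamma(q,p;r)$ and $\Lambda(p,q;s,t)\cong\Lambda(q,p;t,s)$.

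**Theorem** (Snashall–Taillefer).

1. *Up to isomorphism, the algebras $\Gamma(p,q;r)$ and $\Lambda(p,q;s,t)$ are exactly the basic indecomposable symmetric special biserial algebras, other than $K$, with at most one non-uniserial indecomposable projective module.*
2. *Let $\sim$ denote either derived equivalence or stable equivalence of Morita type. Then:*

   (a) *$\Lambda(p,q;s,t)\sim\Lambda(p',q';s',t')$ if and only if $p+q=p'+q'$ and $\{s,t\}=\{s',t'\}$.*

   (b) *$\Gamma(p,q;r)\sim\Gamma(p',q';r')$ if and only if $\{p,q\}=\{p',q'\}$ and $r=r'$.*

   (c) *$\Gamma(p,q;r)\sim\Lambda(p',q';s,t)$ if and only if these are $\Gamma(1,1;1)$ and $\Lambda(1,1;2,2)$ and $\operatorname{char}K\ne2$. In that case they are isomorphic.*

In particular, each $\Lambda$ is equivalent to exactly one of the algebras $N_m^n$ and $\Lambda(1,n;s,t)$ with $2\le s\le t$. This is the form of (a) in [ST].

### Previous proofs

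The proof in [ST] computes Hochschild cohomology from an explicit bimodule resolution up to degree $2p$. It also uses Cartan determinants, Külshammer ideals, Holm's results on algebras of dihedral type, the derived classification of generalised Brauer tree algebras [MH], the Gabriel–Riedtmann theorem, and Pogorzały's theorem on the number of simple modules (see [AZ1]).

Part 2 now also follows from general theory. Antipov [A1, A2] found invariants of Brauer graph algebras (see also [AZ2]) and proved them complete for derived equivalence in genus zero, which is the case needed here. Opper and Zvonareva [OZ] proved them complete in general. Li, Chen, Liu and Xing [LCLX] showed in 2026 that derived equivalence and stable equivalence of Morita type give the same classification.

The deduction from these results is brief, because they contain the difficulty. The invariant that separates the algebras $\Gamma(p,q;r)$ with $p+q$ and $r$ fixed is the list of lengths of Green walks. It is read off from the tubes of the Auslander–Reiten quiver. It therefore rests on the classification of string and band modules and their almost split sequences [WW, BR].

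### What is new

Our contribution is the proof. Lemma 3 and Proposition 4 establish the invariance of Green walks of length at least three directly, for all Brauer graph algebras. They replace both the resolution in [ST] and the theory of strings, bands and tubes.

The second invariant is the centre modulo the socle. Its invariance is known in positive characteristic [ZZ], while [LCLX] computes stable centres in characteristic zero. Lemma 5 covers all characteristics by one trace argument. We never need the invariance of the number of simple modules or of the Cartan determinant.

### Results used without proof

Recall that $A$ and $B$ are *stably equivalent of Morita type* if there are bimodules ${}_AM_B$ and ${}_BN_A$, projective on each side, with
$$M\otimes_BN\cong A\oplus P,\qquad N\otimes_AM\cong B\oplus P'$$
for projective bimodules $P,P'$. For self-injective algebras, this gives a triangle equivalence of stable module categories. Beyond such basic facts, we use three classical results. None of them concerns biserial algebras.

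- **[R1]** Let $T\in K^b(\operatorname{proj}A)$. If $\operatorname{Hom}(T,T[k])=0$ for $k\neq0$ and the summands of $T$ generate $K^b(\operatorname{proj}A)$, then $\operatorname{End}(T)$ is derived equivalent to $A$.
- **[R2]** Derived equivalent self-injective algebras are stably equivalent of Morita type.
- **Voigt's lemma** [Ga, §1]. If $\operatorname{Ext}^1_A(V,V)=0$, then the isomorphism class of $V$ is open in the variety of $A$-module structures on the vector space $V$.

## 2. The algebras

We use the following standard presentation of a Brauer graph algebra, as in [AZ2]. Take a finite connected quiver in which exactly two arrows start at each vertex. For an arrow $a$, let $e_a$ be the idempotent at its source, and let $\bar a$ be the other arrow with that source.

Choose a permutation $g$ of the arrows such that $ga$ starts where $a$ ends, and a multiplicity $m_O\ge1$ for each $g$-orbit $O$. A *$g$-path* is a path $a\cdot ga\cdots g^{k-1}a$. For $a\in O$, put $L(a)=|O|m_O$, and let $C_a$ be the $g$-path of length $L(a)$ starting with $a$. Define
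$$fa=\overline{ga},\qquad A=KQ/(a\cdot fa,\ C_a-C_{\bar a}\ :\ a\text{ an arrow}).$$
The orbits of the permutation $f$ are the *Green walks*.

Modulo the relations $a\cdot fa$, only trivial paths and $g$-paths survive. Multiplying $C_a-C_{\bar a}$ by a composable arrow kills one term and lengthens the other. So the remaining relations identify $C_a$ with $C_{\bar a}$, kill all longer $g$-paths, and do nothing else.

Hence, if $a$ and $\bar a$ start at $i$, then $e_iA$ has a basis consisting of $e_i$, the element $\omega_i=C_a=C_{\bar a}$, and the nontrivial proper initial segments of $C_a$ and $C_{\bar a}$. In particular,
$$\dim aA=L(a),\qquad \dim e_aA=L(a)+L(\bar a).$$
Counting dimensions gives an exact sequence
$$0\to (fa)A\to e_{fa}A\xrightarrow{\ a\cdot\ }aA\to0. \tag{1}$$

Let $\lambda:A\to K$ be $1$ on each $\omega_i$ and $0$ on the other basis paths. The set of paths $C_a$ is closed under rotation, so $\lambda(xy)=\lambda(yx)$. The basis has a dual basis for this pairing: if $b$ starts at $i$, then $b^*$ is the complementary path with $bb^*=\omega_i$.

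Thus $A$ is symmetric, and $\operatorname{soc}A=(\operatorname{rad}A)^\perp$ is spanned by the central elements $\omega_i$. Every nonzero ideal contains some $\omega_i$, so
$$\text{an algebra homomorphism from $A$ that kills no $\omega_i$ is injective.} \tag{2}$$

**Our two families.** Add to $Q_{p,q}$ a loop $\varepsilon_i$ at each vertex $i\ne1$, fixed by $g$ and of multiplicity $1$.

- For $\Gamma$, let $g$ have the further cycle $(\alpha_1,\dots,\alpha_p,\beta_1,\dots,\beta_q)$, of multiplicity $r$.
- For $\Lambda$, let $g$ have the further cycles $(\alpha_1,\dots,\alpha_p)$ and $(\beta_1,\dots,\beta_q)$, of multiplicities $s$ and $t$.

Eliminating the generators $\varepsilon_i=\omega_i$ recovers the presentations in §1.

The permutation $f$ acts by $\alpha_1\mapsto\varepsilon_2\mapsto\alpha_2\mapsto\dots\mapsto\varepsilon_p\mapsto\alpha_p$, and likewise along $\delta$. It sends $(\alpha_p,\beta_q)$ to $(\alpha_1,\beta_1)$ for $\Gamma$, and to $(\beta_1,\alpha_1)$ for $\Lambda$. The lengths of the Green walks are therefore
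$$2p-1\ \text{ and }\ 2q-1\quad\text{for }\Gamma,\qquad\qquad 2(p+q-1)\quad\text{for }\Lambda. \tag{3}$$

**Proof of part 1.** The listed algebras are symmetric, as just shown. By inspection they are special biserial, with $e_iA$ uniserial for $i\ne1$.

Conversely, let $A=KQ/I$ have the stated properties, with symmetrising form $\lambda$. Being special biserial means that we may take $I$ admissible, with at most two arrows starting and at most two ending at each vertex, and with each arrow having nonzero product with at most one arrow on each side. The socle of $e_iA$ is a one-dimensional right ideal, so it is spanned by an element $\omega_i$ with $\lambda(\omega_i)=1$.

The nonzero paths starting with an arrow $a$ are the initial segments of a longest one, $C_a$. This path lies in the socle, so $\lambda(C_a)\ne0$. By symmetry of $\lambda$, it is closed, and all its rotations have the same nonzero value under $\lambda$.

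If $c$ occurs in $C_a$, then $C_c$ therefore begins with a rotation of $C_a$. In particular $a$ occurs in $C_c$, so by the same argument the two paths have equal length. Thus the set of paths $C_a$ is closed under rotation. Rotation by one step defines a permutation $g$ of the arrows, and $ac=0$ for every arrow $c\ne ga$. Since $K$ is algebraically closed, we may rescale one arrow in each $g$-orbit so that every $\lambda(C_a)=1$. Then $C_a=\omega_i$ whenever $a$ starts at $i$.

Since $g$ is a permutation, each vertex has equally many incoming and outgoing arrows. At most one vertex has two outgoing arrows, because its projective is not uniserial. So $Q$ is an oriented cycle or some $Q_{p,q}$, and in the latter case $g\alpha_p$ is $\beta_1$ or $\alpha_1$. In these three cases $A$ is a quotient of some $N_m^n$, $\Gamma(p,q;r)$ or $\Lambda(p,q;s,t)$, respectively. The quotient map is injective by (2). ∎

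## 3. The derived equivalences

The complex below is the usual Okuyama–Rickard complex, and the lemma is an instance of Kauer's move [Ka].

**Lemma 1.** *For $p\ge2$, the algebras $A=\Lambda(p,q;s,t)$ and $A'=\Lambda(p-1,q+1;s,t)$ are derived equivalent.*

*Proof.* Put $P_i=e_iA$ and identify $\operatorname{Hom}(P_j,P_i)$ with $e_iAe_j$. Let
$$C=(P_2\xrightarrow{\alpha_1}P_1),\qquad T=C\oplus\bigoplus_{i\ne2}P_i,$$
with $P_2$ in degree $-1$ and all other terms in degree $0$. The summands of $T$ generate $K^b(\operatorname{proj}A)$.

Let $i\ne2$. Every path in $Q_{p,q}$ from $i$ to $2$ ends in $\alpha_1$, so $\operatorname{Hom}(T,T[1])=0$. The kernel of $\alpha_1:P_2\to P_1$ is $K\omega_2$, which receives no nonzero map from $P_i$, so $\operatorname{Hom}(T,T[-1])=0$. By [R1], it remains to show that $\operatorname{End}(T)\cong A'$.

Let $v:P_1\to C$ be the inclusion, so that $v\alpha_1$ is null-homotopic. Since $\beta_q\alpha_1=0$, we have $\beta_q=uv$, where $u$ is the chain map out of $C$ given by $\beta_q$ in degree $0$. Send the arrows of the two cycles of $A'$ to
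$$(\alpha_1\alpha_2,\ \alpha_3,\dots,\alpha_p)\qquad\text{and}\qquad(\beta_1,\dots,\beta_{q-1},\ u,\ v).$$
The products around these cycles are still $\gamma$ and $\delta$. The two quadratic relations follow from $\alpha_p\beta_1=0$ and $v\alpha_1=0$. Each long zero relation becomes a long zero relation of $A$, except the one starting with $v$, which becomes $v\delta^t=v\gamma^s=0$. We obtain a homomorphism $\varphi:A'\to\operatorname{End}(T)$.

The socle element at the vertex corresponding to $P_i$ maps to $\omega_i\neq0$. The one corresponding to $C$ maps to the chain map which is $\omega_1$ in degree $0$ and zero in degree $-1$. A null-homotopy $y$ would satisfy $\alpha_1y=\omega_1$ and $y\alpha_1=0$, contradicting $\lambda(\alpha_1y)=\lambda(y\alpha_1)$. So $\varphi$ is injective by (2).

Finally, counting basis paths gives
$$\sum_{i,j}x_ix_j\dim e_iAe_j=s\Big(\sum_{i\text{ on }\gamma}x_i\Big)^2+t\Big(\sum_{i\text{ on }\delta}x_i\Big)^2+\sum_{i\ne1}x_i^2 .$$
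The Hom complex of $T$ has cohomology only in degree $0$, so $\dim\operatorname{End}(T)$ is its Euler characteristic. This is the value of the form at $x_1=2$, $x_2=-1$ and all other $x_i=1$, namely
$$s(p-1)^2+t(q+1)^2+p+q-2.$$
The same formula for $A'$, with all $x_i=1$, shows that this equals $\dim A'$. ∎

## 4. Green walks are stable invariants

Let $A$ be any Brauer graph algebra. Call the modules $aA$ *arrow modules*. By (1), they are indecomposable and non-projective, and $\Omega(aA)\cong(fa)A$. This observation goes back to Green [Gr].

For a module $M$ and each arrow $a$, let $M_a$ be a copy of $Me_a$. The maps
$$d:M_a\to M_{fa},\qquad m\mapsto ma,$$
define a differential on $\bigoplus_aM_a$. Write $H_a(M)$ for its homology at $M_a$, and put $h_A(M)=\sum_a\dim H_a(M)$.

**Lemma 2.**

1. *$\underline{\operatorname{Hom}}(aA,M)\cong H_{fa}(M)$.*
2. *$h_A(M)$ is even.*
3. *$h_A(aA)=2$, and $H_c(aA)\ne0$ exactly when $c\in\{a,fa\}$.*

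*Proof.* By the sequence (1), a map $aA\to M$ is given by an element $m\in M_{fa}$ with $dm=0$. Projectives are injective, so the map factors through a projective exactly when it extends to $e_aA$. This means that $m\in M_a\,a$, which proves the first claim.

The second claim holds because $h_A(M)=2\dim M-2\operatorname{rank}d$.

For the third, let $b_k$ be the $g$-path of length $k$ starting with $a$, for $1\le k\le L(a)$. These paths form a basis of $aA$. Each $b_k$ occurs twice in the complex, at the positions $g^ka$ and $fg^{k-1}a$. For $k<L(a)$, the differential sends the first copy of $b_k$ to the second copy of $b_{k+1}$. It kills all other copies. What remains is the second copy of $b_1$, at $fa$, and the first copy of $b_{L(a)}$, at $a$. ∎

In particular, $aA\cong cA$ forces $\{a,fa\}=\{c,fc\}$, and hence $c=a$ unless $f^2a=a$. So for $\ell\ge3$,
$$\#\{\text{isoclasses of arrow modules of $\Omega$-period }\ell\}=\ell\cdot\#\{\text{Green walks of length }\ell\}. \tag{4}$$

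To keep track of signs, choose $\eta(a)\in\{0,1\}$ with $\eta(\bar a)\neq\eta(a)$. For $\xi\in K^\times$, the substitution
$$\sigma_\xi(a)=\xi^{\eta(a)-\eta(ga)}a$$
fixes every $C_a$, so it defines an automorphism of $A$. Let $M^\xi$ be the twist of $M$ by $\sigma_\xi$. Then
$$\operatorname{Ext}^1_A(M,M)=0\quad\Longrightarrow\quad M^\xi\cong M\ \text{ for all }\xi. \tag{5}$$
Indeed, no twist $M^\xi$ has self-extensions. By Voigt's lemma, their isomorphism classes partition the connected variety $K^\times$ into open sets, so there is only one class. This argument is standard; compare [HS].

The next lemma is the key step. For string modules, a corresponding triangle is computed case by case in [AZ1, §3], from the string description of the Auslander–Reiten translate. We construct it for all modules at once.

**Lemma 3.** *For every module $M$ there is an exact sequence*
$$0\to M\xrightarrow{\ \iota\ }P\xrightarrow{\ \partial\ }X\to M'\to0,$$
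*where $M'$ is the twist of $M$ by $\sigma_{-1}$, $P$ is projective, and $X$ is the direct sum of a projective module and $h_A(M)$ arrow modules.*

*Proof.* Unmarked tensor products are over $K$. Put $P=\bigoplus_iMe_i\otimes e_iA$. Write $[m\otimes x]_a$ for an element of the summand indexed by $a$ in $\bigoplus_aM_a\otimes e_aA$. Let $X$ be the quotient of this sum by the relations
$$[m\otimes ax]_a+[ma\otimes x]_{fa}=0\qquad(m\in M_a,\ x\in e_{fa}A). \tag{6}$$
Define
$$\iota(m)=\sum_b mb\otimes b^*,\qquad \partial(m\otimes x)=[m\otimes x]_a+[m\otimes x]_{\bar a}.$$
In the first formula, $b$ runs through the basis of $A$. In the second, $m\otimes x\in Me_i\otimes e_iA$, and $a,\bar a$ start at $i$.

*The module $X$.* Choose bases of the spaces $M_a$ which together consist of pairs $m,dm$ and of $h_A(M)$ further vectors killed by $d$. The relations (6) split accordingly.

- A single vector in $M_a$ contributes $e_aA/aA\cong(f^{-1}a)A$, of dimension $L(\bar a)$.
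- A pair $m\in M_a$, $dm\in M_{fa}$ contributes $e_aA$. Indeed, the relation for $m$ eliminates the generator $dm$, and the relation for $dm$ then follows from $a\cdot fa=0$. The dimension is $L(\bar a)+L(a)=L(\bar a)+L(\overline{fa})$.

So $X$ has the stated form, and $\dim X=\sum_aL(\bar a)\dim M_a=\dim P$.

*The cokernel of $\partial$.* Factoring out the image of $\partial$ identifies the two copies of $Me_i\otimes e_iA$ up to sign. We may thus write $[m\otimes x]_a=(-1)^{\eta(a)}m\otimes x$. Since $\eta(fa)\ne\eta(ga)$, relation (6) becomes $m\otimes ax=m\sigma_{-1}(a)\otimes x$. Hence $\operatorname{coker}\partial\cong M'\otimes_AA=M'$. Since $\dim X=\dim P$, it follows that $\dim\ker\partial=\dim M$.

*The kernel of $\partial$.* Dual bases of a symmetric algebra satisfy $\sum_b xb\otimes b^*=\sum_b b\otimes b^*x$, so $\iota$ is $A$-linear. It is injective because $(1\otimes\lambda)\iota(m)=m$. It remains to show that $\partial\iota=0$.

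Let $m\in Me_i$. For both arrows $a$ starting at $i$, and each factorisation $C_a=ucv$ with $c$ an arrow, take the relation
$$[mu\otimes cv]_c+[muc\otimes v]_{fc}=0.$$
The sum of the left sides is exactly $\partial\iota(m)$. To see this, let $b$ be the initial segment of $C_a$ of length $k$, where $0<k<L(a)$. It occurs once as $u$, with index $g^ka$, and once as $uc$, with index $\overline{g^ka}$. The path $e_i$ occurs twice as $u$, and $\omega_i$ occurs twice as $uc$, in both cases with the indices $a$ and $\bar a$. So each term $mb\otimes b^*$ of $\iota(m)$ occurs once with each of its two indices. ∎

**Proposition 4.** *Let $A,B$ be Brauer graph algebras and let $F:\underline{\operatorname{mod}}\,B\to\underline{\operatorname{mod}}\,A$ be a triangle equivalence. For each $\ell\ge3$, the algebras $A$ and $B$ have equally many Green walks of length $\ell$.*

*Proof.* Let $b$ be an arrow of $B$ with $f^2b\ne b$, and put $V=F(bB)$. By (4), and by symmetry between $A$ and $B$, it suffices to show that $V$ is stably isomorphic to an arrow module. Suppose it is not.

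By Lemma 2,
$$\operatorname{Ext}^1_A(V,V)\cong\underline{\operatorname{Hom}}((fb)B,bB)\cong H_{f^2b}(bB)=0 .$$
So (5) and Lemma 3 give a triangle
$$\Omega^{-1}V\to X\to V\to\Omega^{-2}V,\qquad X=X_1\oplus\dots\oplus X_k,$$
where the $X_j$ are arrow modules and $k$ is even. Since $V\not\cong\Omega^{-2}V$, we have $k\ge2$.

Put $W=\bigoplus_cF(cB)$, summed over the arrows of $B$, and let
$$h(Y)=\dim\underline{\operatorname{Hom}}(W,Y)=h_B(F^{-1}Y).$$
Both $V$ and $\Omega^{-1}V$ are among the summands $F(cB)$. By Lemma 2, $h$ takes only even values, and $h(V)=h(\Omega^{-1}V)=2$.

Each component $\Omega^{-1}V\to X_j$ is nonzero. Otherwise the projection $X\to X_j$ would factor through the indecomposable object $V$, giving $V\cong X_j$. So $h(X_j)$ is positive and even, and $h(X)\ge4$.

On the other hand, consider the exact sequence
$$\underline{\operatorname{Hom}}(W,\Omega^{-1}V)\to\underline{\operatorname{Hom}}(W,X)\to\underline{\operatorname{Hom}}(W,V).$$
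Its outer terms have dimension $2$. The second map is not onto: the identity of $V$ does not lift to $X$, because $V$ is not a summand of $X$. So $h(X)\le3$, a contradiction. ∎

## 5. The centre modulo the socle

For a Brauer graph algebra $A$, put $\bar Z(A)=Z(A)/\operatorname{soc}A$. The next proof adapts Broué's argument for the stable centre [Br] to a larger class of bimodules.

**Lemma 5.** *If Brauer graph algebras $A,B$ are stably equivalent of Morita type, then $\bar Z(A)\cong\bar Z(B)$ as algebras. If moreover both are local and their dimensions are zero in $K$, then $Z(A)\cong Z(B)$.*

*Proof.* Call a bimodule *split* if it has the form $X\otimes_KY$, for a left module $X$ and a right module $Y$. A direct sum of two split bimodules is a summand of a split one. So the maps factoring through split bimodules form an ideal. Let $\mathcal C(A)$ be the category of $A$-bimodules modulo this ideal.

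We claim that $\operatorname{End}_{\mathcal C(A)}(A)=\bar Z(A)$. Multiplication by $\omega_i$ factors through the split bimodule $K\omega_i$. Conversely, suppose that multiplication by $z\in Z(A)$ factors as
$$A\xrightarrow{\phi}X\otimes_KY\xrightarrow{\psi}A,\qquad \phi(1)=\sum_kx_k\otimes y_k.$$
Define $\theta:X\to X$ by $\theta(x)=\sum_k\lambda(\psi(x\otimes y_k))\,x_k$. For $w\in A$, the symmetry of $\lambda$ and the equality $w\phi(1)=\phi(1)w$ give
$$\theta(wx)=\sum_k\lambda(\psi(x\otimes y_kw))\,x_k=w\theta(x),\qquad \operatorname{tr}(w\theta)=\lambda(wz).$$
If $w\in\operatorname{rad}A$, then $w\theta$ is nilpotent, so $\lambda(wz)=0$. Thus $z\in\operatorname{soc}A$, proving the claim.

Now let $M,N,P,P'$ be as in §1. The functors $N\otimes_A-\otimes_AM$ and $M\otimes_B-\otimes_BN$ preserve split bimodules. Their composite sends a bimodule $U$ to $(A\oplus P)\otimes_AU\otimes_A(A\oplus P)$. Since $P$ is a summand of some $A^n\otimes_KA$, each term involving $P$ is a summand of a split bimodule. The same holds for the other composite. So the functors induce inverse equivalences between $\mathcal C(A)$ and $\mathcal C(B)$. The first sends $A$ to $B\oplus P'$, which is isomorphic to $B$ in $\mathcal C(B)$. Hence $\bar Z(A)\cong\bar Z(B)$.

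For the last assertion, repeat the argument using only bimodules projective on each side, and only projective $X$ and $Y$. As $A$ is local, $X$ is free. So $\operatorname{tr}\theta$ is a sum of traces of right multiplications on $A$. Each of these is a scalar multiple of $\dim A$, which is zero in $K$. Thus $\lambda(wz)=0$ also for $w=1$, and $z=0$. The endomorphism ring of $A$ in the quotient category is now $Z(A)$ itself, and likewise for $B$. ∎

We compute $\bar Z(A)$ following [AZ2, Proposition 4.1]. For a $g$-orbit $O$, let $z_O$ be the sum of the $g$-paths of length $|O|$ with arrows in $O$. For each arrow $c$ with $fc=c$, let $u_c$ be the path with $cu_c=C_c$. Multiplying by arrows shows that these elements are central. Moreover, $z_Oz_{O'}=0$ for $O\ne O'$, and both $z_O^{m_O}$ and $u_c\operatorname{rad}A$ lie in $\operatorname{soc}A$.

**Lemma 6.** *The elements $1$, $z_O^j$ $(0<j<m_O)$ and $u_c$ $(fc=c)$ form a basis of $\bar Z(A)$.*

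*Proof.* They involve disjoint sets of basis paths outside the socle, so they are independent.

A central element $z$ is a combination of closed basis paths. Since $Z(A)$ is local, we may subtract a scalar and assume $z\in\operatorname{rad}A$. Let $b\notin\operatorname{soc}A$ be a basis path occurring in $z$, with first arrow $a\in O$ and length $k$. As $b$ is closed, the arrow $c=g^ka$ is $a$ or $\bar a$.

If $k<L(a)-1$, compare the coefficients of $bc$ in $zc=cz$. This shows that $c=a$, and that $b$ and its rotation by one step have the same coefficient in $z$. Repeating this, the rotations of $b$ contribute a multiple of $z_O^{k/|O|}$.

If $k=L(a)-1$, then $gc=a$. Either $c=a$, so that $O=\{a\}$ and $b=z_O^k$, or $c=\bar a$, so that $fc=c$ and $b=u_c$. ∎

The elements $u_c$ correspond to the Green walks of length one. By (3), we obtain
$$\bar Z(\Lambda(p,q;s,t))\cong K[x,y]/(xy,\,x^s,\,y^t), \tag{7}$$
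$$\bar Z(\Gamma(p,q;r))\cong K[z,u_1,\dots,u_\nu]/(z^r,\,zu_i,\,u_iu_j:1\le i,j\le\nu), \tag{8}$$
where $\nu\in\{0,1,2\}$ is the number of entries of $(p,q)$ equal to $1$. The algebra (7) has dimension $s+t-1$ and Loewy length $\max(s,t)$, so it determines $\{s,t\}$. The algebra (8) has dimension $r+\nu$.

## 6. Proof of part 2

By [R2], it suffices to show that the stated conditions give derived equivalences, and that they are necessary for a stable equivalence of Morita type.

**Sufficiency.** For (a), apply Lemma 1 repeatedly, exchanging the cycles if necessary. For (b), the algebras are isomorphic. For (c), we have
$$\Gamma(1,1;1)=K[\alpha,\beta]/(\alpha^2,\beta^2),\qquad\Lambda(1,1;2,2)=K[x,y]/(xy,\,x^2-y^2).$$
Both have dimension $4$. If $\operatorname{char}K\ne2$, then $\alpha\mapsto x+\sqrt{-1}\,y$ and $\beta\mapsto x-\sqrt{-1}\,y$ define a surjective homomorphism, hence an isomorphism.

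**Necessity.** By Proposition 4 and Lemma 5, the two algebras have the same multiset of Green walk lengths $\ge3$, and isomorphic algebras $\bar Z$.

(a) The lengths (3) give $p+q=p'+q'$, and (7) gives $\{s,t\}=\{s',t'\}$.

(b) The lengths (3) give $\{p,q\}=\{p',q'\}$, since each omitted length must be $1$. The dimension of (8) then gives $r=r'$.

(c) The lengths (3) are odd for $\Gamma$ and even for $\Lambda$. So none of them is $\ge3$, and $p=q=p'=q'=1$. Now $\nu=2$, so (8) needs three generators if $r\ge2$, whereas (7) needs at most two. Hence $r=1$, and comparing (7) with (8) gives $s=t=2$.

Finally, suppose $\operatorname{char}K=2$. Both algebras are commutative and local of dimension $4$, so they are isomorphic by the last assertion of Lemma 5. But every radical element of $\Gamma(1,1;1)$ has square zero, whereas $x^2\ne0$ in $\Lambda(1,1;2,2)$. Therefore $\operatorname{char}K\ne2$. ∎
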